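\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\CR}{\hat{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\B}{\mathcal B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The growth threshold for dynamic rays in $\C^*$]{The sharp growth threshold for dynamic rays of transcendental self-maps of the punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

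\begin{abstract}
We consider transcendental self-maps $f(z)=z^n\exp(g(z)+h(1/z))$ of $\C^*$. Fagella and Mart\'i-Pete proved that if $g$ and $h$ are polynomials, then each escaping point is joined to zero or infinity by a uniformly escaping curve. We prove this for all maps of bounded type for which $g$ and $h$ have order less than $1/2$, and for finite compositions of such maps. This range is exact: the statement fails for a map of bounded type for which the larger of the two orders is $1/2$. Without the bounded-type assumption, it fails already when $g$ and $h$ have order zero.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic map $f$ of the punctured plane $\C^*:=\C\setminus\{0\}$ to itself is called a \emph{transcendental self-map of} $\C^*$ if it has essential singularities at zero and at infinity. Equivalently,
\begin{equation}\label{eq:form}
f(z)=z^n\exp\bigl(g(z)+h(1/z)\bigr)
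\end{equation}
with $n\in\Z$ and $g,h$ non-constant entire functions. The \emph{escaping set} $I(f)$ is the set of points whose orbits have no accumulation point in $\C^*$. We say that $f$ has \emph{bounded type}, and write $f\in\B^*$, if its critical values and its asymptotic values in $\C^*$ lie in a compact subset of $\C^*$. This is the counterpart of the class $\B$ of entire functions introduced by Eremenko and Lyubich \cite{EL}.

Eremenko \cite{Er} asked whether each escaping point of a transcendental entire function can be joined to infinity by a curve of escaping points. The answer depends on the growth of the function. Recall that the \emph{order} of an entire function $g$ is
$$
\rho(g):=\limsup_{r\to+\infty}\frac{\log\log M(r,g)}{\log r},\qquad M(r,g):=\max_{|z|=r}|g(z)|.
$$
Rottenfu\ss er, R\"uckert, Rempe and Schleicher \cite[Theorem~1.2]{RRRS} gave a positive answer for finite compositions of functions of finite order in $\B$; see also Bara\'nski \cite{Bar}. They also found counterexamples in $\B$ with $\log\log M(r,f)=(\log r)^{1+o(1)}$, and Brown \cite{Br} made the term $o(1)$ explicit. Outside the class $\B$, Mart\'i-Pete, Rempe and Waterman \cite{MRW} showed that the escaping set can even have bounded components.

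In the punctured plane, Fagella and Mart\'i-Pete \cite[Theorem~1.4]{FM} proved that if $f$ is a finite composition of transcendental self-maps of $\C^*$ of finite order, then each point of $I(f)$ is joined to zero or infinity by a uniformly escaping curve. Here finite order is a severe restriction. It means that $g$ and $h$ in \eqref{eq:form} are polynomials, and it implies that $f\in\B^*$ \cite[Theorem~1.3]{FM}. To measure faster growth, we define the \emph{hyper-order} of $f$ by
$$
\rho_2(f):=\max\{\rho(g),\rho(h)\}=\limsup_{r\to+\infty}\frac{\log\log\log\max\{M(r,f),M(1/r,f)\}}{\log r},
$$
where the second equality comes from the Borel--Carath\'eodory inequality.

The counterexamples in $\B$ mentioned above have hyper-order zero, which suggests that there is little room beyond finite order. Our main result shows that in $\C^*$ one gains a whole exponential.

\begin{thm}\label{thm:main}
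Let $f$ be a function in $\B^*$ with $\rho_2(f)<1/2$, or a finite composition of such functions. Then each $z\in I(f)$ is joined to zero or infinity by a curve on which $f^n\to\{0,\infty\}$ uniformly in the spherical metric. Moreover, some iterate of $z$ lies on a ray tail.
\end{thm}

As in \cite{FM}, a \emph{ray tail} is an injective curve $\gamma:[0,+\infty)\to I(f)$ that escapes uniformly and such that each curve $f^n\circ\gamma$, $n\ge0$, tends to zero or infinity; \emph{dynamic rays} are the maximal extensions of ray tails.

Theorem~\ref{thm:main} contains \cite[Theorem~1.4]{FM}. In Example~\ref{ex:new} we give maps of every hyper-order in $[0,1/2)$ that are covered by the former and not by the latter. The next result shows that the conclusion does not hold throughout $\B^*$, and that the range of hyper-orders cannot be enlarged even by its endpoint.

\begin{thm}\label{thm:sharp}
There exist $f\in\B^*$ with $\rho_2(f)=1/2$ and a point of $I(f)$ that is not joined to zero or infinity by any curve in $I(f)$. The map $f$ sends the unit circle into itself, and its singular values lie on that circle.
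\end{thm}

Bounded type is automatic for maps of finite order, so one may ask whether it is needed in Theorem~\ref{thm:main}. It is, whatever positive constant replaces $1/2$.

\begin{thm}\label{thm:unbounded}
There exists an entire function $g$ of order zero such that the escaping set of $f(z)=\exp(g(z)+1/z)$ has a path-component that is relatively compact in~$\C^*$.
\end{thm}

The dynamical part of the proof of Theorem~\ref{thm:main} uses the head-start condition and the speed ordering of \cite{RRRS}, which were brought to $\C^*$ in \cite{FM}. What is new is the control of the tracts. In those papers it comes from combining finite order with a distortion estimate inside a single tract, and the counterexamples in $\B$ show that no such argument can work at our rate of growth. We use instead that the logarithm of $f$ continues analytically outside the tracts. The main step is Proposition~\ref{prop:spiral}, which bounds the winding of a curve along which an entire function of order less than $1/2$ is real and increasing.

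For Theorem~\ref{thm:sharp} we build an infinite composition of polynomials whose tracts have deep gulfs, to borrow a word from \cite{RRS}. Along a suitable orbit, each gulf folds a curve in two. The idea of excluding curves by counting such folds comes from the counterexample in \cite{RRRS}. The proof of Theorem~\ref{thm:unbounded} is a quantitative version of the approximation method of \cite{MRW}, in which a wandering compact set is shielded from curves by non-escaping sets.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:growth} concerns entire functions of order less than $1/2$. We apply it to the geometry of tracts in Section~\ref{sec:tracts}, and prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. In Section~\ref{sec:blocks} we construct the polynomials that are used in Section~\ref{sec:sharp} to prove Theorem~\ref{thm:sharp}. Section~\ref{sec:unbounded} contains the proof of Theorem~\ref{thm:unbounded}.

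\medskip
\noindent\textbf{Notation.} We write $D(a,r)$ for the open disc of centre $a$ and radius $r$, $\U$ for the upper half-plane, and $\mathbb H_R^+:=\{\re z>R\}$, $\mathbb H_R^-:=\{\re z<-R\}$. The minimum modulus is $m(r,g):=\min_{|z|=r}|g(z)|$. The \emph{energy} of a real function $\tau$ is the conformally invariant integral $\iint|\nabla\tau|^2$.

\section{Entire functions of order less than one half}\label{sec:growth}

If $g$ is a non-constant entire function, then $\mu(s):=\log M(e^s,g)$ is increasing and convex, and $\mu(s)\ge s-O(1)$ as $s\to+\infty$. Hence $\mu(s)-\mu(s-1)$ is non-decreasing, and it is at least $1/2$ for large $s$. We need the following form of the Milloux--Schmidt inequality \cite[Chapter~6]{Hay}.

\begin{lem}\label{lem:MS}
Let $g$ be entire and suppose that $m(t,g)\le e^\lambda\le M(R,g)$ for all $0<t<R$. Then
$$
\log M(r,g)-\lambda\le\frac4\pi\sqrt{\frac rR}\,\bigl(\log M(R,g)-\lambda\bigr)\quad\text{for }0<r<R.
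$$
\end{lem}

The next consequence goes back to Baker \cite{Bak}.

\begin{lem}\label{lem:min}
Let $g$ be a non-constant entire function with $\rho(g)<1/2$. There is $L>1$ such that, for all large $r$, some $t\in(r,r^L)$ satisfies $m(t,g)>M(r,g)^3$.
\end{lem}
\begin{proof}
Take $\rho(g)<\rho<1/2$ and $L>4/(1-2\rho)$, and let $r$ be large. If $m(t,g)\le M(r^4,g)$ for all $t<r^L$, then Lemma~\ref{lem:MS} gives
$$
\tfrac12\le\log M(er^4,g)-\log M(r^4,g)\le 3r^{2-L/2+L\rho},
$$
which is false because the exponent is negative. So $m(t,g)>M(r^4,g)$ for some $t<r^L$, and necessarily $t>r^4$. By convexity, $M(r^4,g)\ge M(r,g)^4/M(1,g)^3\ge M(r,g)^3$.
\end{proof}

\begin{ex}\label{ex:new}
Given $0\le\rho<1/2$, put $a_j:=j^{1/\rho}$ if $\rho>0$ and $a_j:=2^j$ if $\rho=0$. The function $G(z):=\prod_{j\ge1}(1-z/a_j)$ has order $\rho$. Its critical points are real, since $\im(G'/G)\ne0$ off the real line, and it has no finite asymptotic value, by Lemma~\ref{lem:min}. Thus the singular values of
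$$
f(z):=\exp\bigl(iG(z+1/z)\bigr)
$$
lie on the unit circle. So $f\in\B^*$, $f$ has infinite order and $\rho_2(f)=\rho$.

The map $f$ is not a composition of two or more maps of finite order, as these have hyper-order at least one. Indeed, a logarithm of the factor applied first is asymptotic to some $az^p$, $p\ge1$, at infinity, so this factor maps $\{1\le|z|\le r\}$ over the circle of radius $e^{cr}$ for some $c>0$ and all large $r$. On the other hand, every map $f_0$ of the form \eqref{eq:form} satisfies $\log M(R,f_0)\ge c'R$ for some $c'>0$ and all large $R$.
\end{ex}

We shall twice transfer a bound on the slope from one set to another by means of the following observation.

\begin{lem}\label{lem:sector}
Let $\alpha:[0,+\infty)\to\C$ be a curve with $\re\alpha(t)\to+\infty$ and $|\im\alpha|\le C\re\alpha$, where $C>0$. Let $E\subseteq\{\re z>\re\alpha(0)\}$ be a connected set that meets at most one of the curves $\alpha+2\pi ij$, $j\in\Z$. Then
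$$
|\im z-\im w|\le C(\re z+\re w)+4\pi\quad\text{for }z,w\in E.
$$
\end{lem}
\begin{proof}
Otherwise there are two integers $j$ for which one of $z,w$ lies above, and the other below, the sector $\{\zeta:|\im\zeta-2\pi j|\le C\re\zeta\}$. The curve $\alpha+2\pi ij$ runs in this sector from the boundary of the half-plane $\{\re z>\re\alpha(0)\}$ to infinity, so it separates $z$ from $w$ in this half-plane. Hence $E$ meets both curves.
\end{proof}

We now come to the main result of this section. The idea is to open up the plane along the curve and reflect, which produces a second entire function $G$. If the curve wound too fast, then $G$ would grow much more slowly than $g$, and we exclude this by comparing the level sets of the two functions.

\begin{prop}\label{prop:spiral}
Let $g$ be an entire function with $\rho(g)<1/2$, and let $\Gamma:[t_0,+\infty)\to\C^*$, $t_0>0$, be a curve with $g(\Gamma(t))=t$ for all $t$. Then every continuous branch of the argument satisfies $\arg\Gamma(t)=O(\log|\Gamma(t)|)$ as $t\to+\infty$.
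\end{prop}
\begin{proof}
The curve $\Gamma$ is injective and tends to infinity. Put $p:=\Gamma(t_0)$, $\Gamma_0:=\Gamma-p$ and $g_0(z):=g(z+p)$, and let $L$ be the constant of Lemma~\ref{lem:min} for $g_0$. Let $\varphi:\U\to\C\setminus\Gamma_0$ be a conformal isomorphism. By Carath\'eodory's theorem it extends continuously to the boundary, and we may assume that it fixes $0$ and $\infty$ and maps each real half-axis homeomorphically onto $\Gamma_0$. Then $G:=g_0\circ\varphi$ is real on $\R$, so it extends by reflection to a non-constant entire function with $G(0)=t_0$.

For $\lambda>\log t_0$, let $\Omega_\lambda$ be the component of $\{|g_0|<e^\lambda\}$ that contains $0$. It is bounded by Lemma~\ref{lem:min}, so $g_0:\Omega_\lambda\to D(0,e^\lambda)$ is proper. Denote its degree by $n(\lambda)$.

\smallskip\noindent\emph{Step 1. The set $\Omega_\lambda^*:=\varphi^{-1}(\Omega_\lambda)\subseteq\overline\U$ is connected.}
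A real point of $\Omega_\lambda^*$ is joined to $0$ in $\Omega^*_\lambda$ along the real line, since $g_0$ is positive and increasing on $\Gamma_0$. If $w\in\Omega_\lambda^*\cap\U$, take a path in $\Omega_\lambda$ from $\varphi(w)$ to $0$ and stop it when it first meets $\Gamma_0$. Its preimage can accumulate on $\R\cup\{\infty\}$ only at the one or two preimages of the stopping point. Hence it converges to one of them, which is a real point of $\Omega_\lambda^*$.

\smallskip\noindent\emph{Step 2. There is $C>0$ such that}
\begin{equation}\label{eq:compare}
M(r,g_0)<M(r^C,G)\quad\text{for all large }r.
\end{equation}
Put $\mu(s):=\log M(e^s,G)$ and $\nu(s):=\mu(s)-\mu(s-1)$, and fix an integer $s_0$ with $\nu(s_0)\ge1/2$. Call an integer $s\ge s_0$ \emph{good} if $\nu(s+12)\le2\nu(s)$.

If $s$ is good, then $\Omega^*_{\mu(s)}\subseteq D(0,e^{s+10})$. Otherwise Step~1 gives $m(t,G)\le e^{\mu(s)}$ for all $t<e^{s+10}$, and by Lemma~\ref{lem:MS}
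$$
\nu(s)\le\nu(s+1)\le\tfrac4\pi e^{-9/2}\bigl(\mu(s+10)-\mu(s)\bigr)\le\tfrac{80}\pi e^{-9/2}\nu(s)<\nu(s).
$$
As $g_0$ has no zeros on $\Gamma_0$, it follows that $n(\mu(s))$ is at most the number of zeros of $G$ in $D(0,e^{s+10})$. Choose $w_0$ with $|w_0|=e^s$ and $|G(w_0)|=e^{\mu(s)}$. These zeros lie in $D(w_0,2e^{s+10})$, and $D(w_0,6e^{s+10})\subseteq D(0,e^{s+12})$. By Jensen's formula,
$$
n(\mu(s))\le\frac{\mu(s+12)-\mu(s)}{\log3}\le24\nu(s).
$$
For good $s$, define a Lipschitz function on $\C$ by
$$
\tau_s:=\frac{\max\{0,\log|g_0|-\mu(s-1)\}}{\nu(s)}\ \text{ in }\Omega_{\mu(s)},\qquad\tau_s:=1\ \text{ elsewhere}.
$$
Its energy is $2\pi n(\mu(s))/\nu(s)\le48\pi$, and it is carried by the set $\Omega_{\mu(s)}\setminus\Omega_{\mu(s-1)}$. These sets are pairwise disjoint.

Now let $r$ be large, and let $S\ge s_0+12$ be an integer with $\mu(S)\le\log M(r,g_0)$. Let $N$ be the number of good integers $s\le S$, and let $\tau$ be the sum of the corresponding functions $\tau_s$. Then $\tau$ has energy at most $48\pi N$ and vanishes on a fixed disc $D(0,r_0)\subseteq\Omega_{\mu(s_0-1)}$. Also $\tau=N$ outside $D(0,r^L)$, since this disc contains $\Omega_{\mu(S)}$ by Lemma~\ref{lem:min}. The Cauchy--Schwarz inequality on radial segments gives $2\pi N^2\le48\pi N\log(r^L/r_0)$. Hence $N=O(\log r)$.

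On the other hand, $\nu(S)\le\log M(r,g_0)-\log t_0\le r$, so
$$
\prod_{s=s_0}^{S-12}\frac{\nu(s+12)}{\nu(s)}\le\Bigl(\frac{\nu(S)}{\nu(s_0)}\Bigr)^{12}\le(2r)^{12}.
$$
Each factor is at least $1$, and exceeds $2$ if $s$ is not good. So only $O(\log r)$ integers in $[s_0,S]$ are not good. We conclude that $S=O(\log r)$, which proves \eqref{eq:compare}.

\smallskip\noindent\emph{Step 3. We have $\log|w|=O(\log|\varphi(w)|)$ as $w\to\infty$ in $\U$.}
Let $r:=|\varphi(w)|$ be large, put $t_1:=r^{C(L+1)}$ and suppose that $|w|\ge et_1$. For $\lambda:=3\log M(r,g_0)$ we have $\overline{D(0,r)}\subseteq\Omega_\lambda\subseteq D(0,r^L)$. Consider the half-circle $\{\zeta\in\overline\U:|\zeta|=t\}$, where $t_1\le t\le et_1$. By Step~1 it meets $\Omega_\lambda^*$, so it contains a point where $|\varphi|<r^L$. By \eqref{eq:compare} and the symmetry of $G$, it also contains a point where $|G|>M(r^{L+1},g_0)$, and there $|\varphi|>r^{L+1}$.

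Thus the image of each of these half-circles crosses the annulus $\{r^L<|z|<r^{L+1}\}$. In the metric $|dz|/|z|$, this annulus has width $\log r$ and area $2\pi\log r$. The length--area inequality gives $(\log r)^2\le\pi\cdot2\pi\log r$, which is false for large $r$. Hence $|w|<er^{C(L+1)}$.

\smallskip\noindent\emph{Step 4. Conclusion.}
Since $\varphi$ omits $0$ in $\U$, Koebe's $1/4$-theorem gives $y|\varphi'(iy)|\le4|\varphi(iy)|$. By Step~3,
$$
\arg\varphi(iy)=O(\log y)=O(\log|\varphi(iy)|)\quad\text{as }y\to+\infty.
$$
The same estimate holds for the curve $p+\varphi(iy)$, which is disjoint from $\Gamma$. Now apply Lemma~\ref{lem:sector}, with $\alpha$ a logarithm of a tail of this curve and $E$ a logarithm of a tail of $\Gamma$.
\end{proof}

\section{Logarithmic coordinates and the geometry of tracts}\label{sec:tracts}

Let $f\in\B^*$ be as in \eqref{eq:form}. The entire function
$$
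F(z):=nz+g(e^z)+h(e^{-z})
$$
is a \emph{lift} of $f$, that is, $\exp\circ F=f\circ\exp$. A \emph{tract of level} $R$ is a component of $F^{-1}(\mathbb H_R^+)$ or of $F^{-1}(\mathbb H_R^-)$. We recall from \cite[Section~3]{FM} that, if $R$ is large, then $F$ maps each tract $T$ conformally onto $\mathbb H_R^+$ or $\mathbb H_R^-$, the exponential map is injective on $T$, and the translates $T+2\pi ij$, $j\in\Z$, are distinct tracts. In particular, $T$ contains no disc of radius greater than $\pi$. By Koebe's $1/4$-theorem, the inverse $\Psi$ of $F|_T$ satisfies the expansivity estimate of \cite{EL},
\begin{equation}\label{eq:koebe}
|\Psi'(w)|\le\frac{8\pi}{|\re w|}\quad\text{for }w\in F(T)\text{ with }|\re w|\ge2R.
\end{equation}
Since $\re F$ is bounded on every vertical strip of finite width, any given such strip is disjoint from all tracts of sufficiently high level.

The next proposition takes the place of the bounded slope and bounded wiggling conditions of \cite{RRRS,FM}.

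\begin{prop}\label{prop:geometry}
Let $f\in\B^*$ with $\rho_2(f)<1/2$. There is $K>1$ such that, if $R$ is large and $z,w$ lie in the same tract of level $R$, then
\begin{enumerate}
\item[(a)] $|z-w|\le K\max\{|\re z|,|\re w|\}$;
\item[(b)] if $|\re z|>K|\re w|$, then $|F(z)-F(w)|\ge|\re F(w)|^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Both statements persist when $K$ is increased. It is enough to treat the tracts in the right half-plane, since for the others we can consider $f(1/z)$.

Fix a large $R_0$. As $f$ is unbounded near infinity, there is a tract $T_0$ of level $R_0$ in the right half-plane with $F(T_0)=\mathbb H^+_{R_0}$. Let $\Psi$ be the inverse of $F|_{T_0}$. By \eqref{eq:koebe}, $\Psi(w)=O(\log|w|)$ as $w\to\infty$ with $|\arg w|\le\pi/4$. Hence, in this sector,
$$
g\bigl(e^{\Psi(w)}\bigr)=w-n\Psi(w)-h\bigl(e^{-\Psi(w)}\bigr)=w+O(\log|w|).
$$
By Rouch\'e's theorem, for large $t>0$ this function takes the value $t$ at exactly one point $w(t)\in D(t,t/2)$, and $w(t)=t+O(\log t)$ depends continuously on $t$. The curve $\alpha(t):=\Psi(w(t))$ lies in $T_0$, and Proposition~\ref{prop:spiral} applies to $e^{\alpha}$. Thus $\re\alpha(t)\to+\infty$ and $|\im\alpha|\le C\re\alpha$ for some $C>0$.

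A tract $T$ of level $R\ge R_0$ lies in a single tract of level $R_0$, so it meets at most one translate $\alpha+2\pi ij$. If $R$ is large, then Lemma~\ref{lem:sector} applies to every such $T$ in the right half-plane, and (a) follows.

For (b), we may assume that $K\ge L$, where $L$ is the constant of Lemma~\ref{lem:min} for~$g$. Put $r:=e^{\re w}$ and $M:=M(r,g)$, and take $t\in(r,r^L)$ with $m(t,g)>M^3$. The preimage in $T$ of the segment $[F(w),F(z)]$ contains a point $\zeta$ with $\re\zeta=\log t$, and $|\zeta-w|=O(\log r)$ by (a). Therefore
$$
|F(z)-F(w)|\ge|F(\zeta)-F(w)|\ge M^3-M-O(\log r),
$$
while $|\re F(w)|\le M+O(\log r)$. Since $\log r=o(M)$, and $r$ is large when $R$ is, this proves (b).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first record how curves are pulled back; compare \cite[Proposition~2.3]{RRRS}.

\begin{lem}\label{lem:lift}
Let $f:\C^*\to\C^*$ be holomorphic and non-constant, and let $\gamma:[0,+\infty)\to\C^*$ be an injective curve from $f(z)$ to zero or infinity. Then $f^{-1}(\gamma)$ contains an injective curve from $z$ to zero or infinity.
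\end{lem}
\begin{proof}
Since $f$ is locally a power map and $\gamma$ is injective, a lift of $\gamma$ that is defined on a compact interval can always be continued. Let $\tilde\gamma:[0,t^*)\to\C^*$ be a maximal lift starting at $z$; it is injective. Its set of accumulation points in $\CR$ as $t\to t^*$ is connected. If $t^*=+\infty$, this set does not meet $\C^*$. If $t^*<+\infty$, its intersection with $\C^*$ lies in the discrete set $f^{-1}(\gamma(t^*))$. Were this intersection nonempty, $\tilde\gamma$ would converge in $\C^*$ and could be continued. So $\tilde\gamma$ tends to zero or infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $f=f_{q-1}\circ\dots\circ f_0$ with $f_j\in\B^*$ and $\rho_2(f_j)<1/2$. Extend $(f_j)$ to a $q$-periodic sequence, and let $(F_j)$ be the corresponding lifts. Choose $K>1$ and $R\ge\max\{K^2,8\pi\}$ so that Proposition~\ref{prop:geometry} holds for all $F_j$. All tracts below have level $R$.

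Given a point $e^{\zeta_0}\in I(f)$, put $\zeta_{j+1}:=F_j(\zeta_j)$. Since each $f_j$ maps compact subsets of $\C^*$ to compact subsets, $|\re\zeta_j|\to+\infty$. By Lemma~\ref{lem:lift}, it suffices to show that some iterate of $e^{\zeta_0}$ is the initial point of a ray tail. So we may assume that $|\re\zeta_j|\ge2KR$ for all $j\ge0$. Let $T_j$ be the tract of $F_j$ containing $\zeta_j$, and let $\Psi_j$ be the inverse of $F_j|_{T_j}$.

We claim that the head-start condition holds: if $z,w\in T_j$ and $F_j(z),F_j(w)\in T_{j+1}$, then
\begin{equation}\label{eq:head}
|\re z|>K|\re w|\quad\Longrightarrow\quad|\re F_j(z)|>K|\re F_j(w)|.
\end{equation}
Indeed, Proposition~\ref{prop:geometry} gives
$$
K\max\{|\re F_j(z)|,|\re F_j(w)|\}\ge|F_j(z)-F_j(w)|\ge|\re F_j(w)|^2>K^2|\re F_j(w)|.
$$

Next we construct a continuum that escapes uniformly. Put
$$
A_j:=\{w\in T_j:|\re w|\ge|\re\zeta_j|/K\}.
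$$
Points of $A_{j+1}$ satisfy $|\re w|\ge2R$ and lie on the same side of the imaginary axis as $\zeta_{j+1}$, so $A_{j+1}\subseteq F_j(T_j)$. By \eqref{eq:head}, $\Psi_j(A_{j+1})\subseteq A_j$.

Let $\sigma_N\subseteq F_N(T_N)$ be the horizontal half-line from $\zeta_{N+1}$ to infinity. If $w\in\Psi_N(\sigma_N)$, then $|F_N(\zeta_N)-F_N(w)|\le|\re F_N(w)|<|\re F_N(w)|^2$, so $w\in A_N$ by Proposition~\ref{prop:geometry}(b). Therefore $\gamma_N:=\Psi_0\circ\dots\circ\Psi_N(\sigma_N)$ is defined. It is a curve from $\zeta_0$ to infinity, because the maps $F_j$ are entire.

Let $X$ be a Hausdorff limit in $\CR$ of a subsequence of the sets $\gamma_N\cup\{\infty\}$. This is a continuum containing $\zeta_0$ and $\infty$. For $w\in X\setminus\{\infty\}$, write $w_0:=w$ and $w_{j+1}:=F_j(w_j)$. By continuity, $w_j\in\overline{A_j}$ and $w_j=\Psi_j(w_{j+1})$, and hence
\begin{equation}\label{eq:uniform}
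w_j\in A_j\quad\text{for all }j\ge0.
\end{equation}

It remains to see that $X$ is an arc. For $z,w\in X\setminus\{\infty\}$, write $z\succ w$ if $|\re z_j|>K|\re w_j|$ for some $j$. By \eqref{eq:head}, the inequality then holds for all larger $j$, so $\succ$ is a strict partial order. Suppose that neither $z\succ w$ nor $w\succ z$. By Proposition~\ref{prop:geometry}(a),
$$
|z_{j+1}-w_{j+1}|\le K^2\min\{|\re z_{j+1}|,|\re w_{j+1}|\}\quad\text{for all }j\ge0.
$$
Integrating \eqref{eq:koebe} along $[z_{j+1},w_{j+1}]$, we obtain both $|z_j-w_j|\le8\pi K^2$ and $|z_j-w_j|\le|z_{j+1}-w_{j+1}|/2$, for all $j$. Hence $z=w$. So, with $\infty$ as the largest element, $X$ is totally ordered.

The sets $\{z:z\succ w\}$ and $\{z:w\succ z\}$ are open in $X$. At finite points this is by continuity, and at $\infty$ it holds because $|\re z|\to+\infty$ as $z\to\infty$ in $T_0$, by Proposition~\ref{prop:geometry}(a). Since $X$ is compact, its topology is therefore the order topology. A non-degenerate metric continuum with this property is an arc \cite[Chapter~VI]{Nad}.

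Let $\gamma\subseteq T_0$ be the subarc from $\zeta_0$ to $\infty$, without the point $\infty$. Then $\exp\gamma$ is an injective curve, and it escapes uniformly by \eqref{eq:uniform}. Each $\Psi_j$ maps bounded subsets of $A_{j+1}$ to bounded sets, so all the forward images of $\gamma$ tend to infinity. By Proposition~\ref{prop:geometry}(a), their real parts tend to $+\infty$ or $-\infty$. Thus $\exp\gamma$ is a ray tail.
\end{proof}

\section{Polynomials with real critical values}\label{sec:blocks}

The class of real polynomials with real critical values is closed under composition. The function in Theorem~\ref{thm:sharp} will be assembled from the following members of this class.

\begin{dfn}[Block]
A real polynomial $Q$ of degree $d\ge2$ is a \emph{block} if its critical values are real, $Q(0)=0$, $Q(1)=1$, $Q'>0$ on $[0,1]$, and $\lambda:=Q'(0)\ge d$. The \emph{exponent} of $Q$ is $\varrho:=\log d/\log\lambda$.
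\end{dfn}

Markov's inequality gives $\lambda\le d^2$, so $1/2\le\varrho\le1$. We need to know that the lower bound is approached.

\begin{prop}\label{prop:blocks}
There are blocks with exponent arbitrarily close to $1/2$.
\end{prop}

The primitive of a power of the Fej\'er kernel is monotone, has real critical values and has a large derivative at one end of the interval, but it has critical points in the interval. We push these off the real line by inserting one more sheet in its Riemann surface, and use extremal length to check that little of the derivative is lost.

\begin{proof}
Fix an integer $p\ge2$ and let $N$ be large and odd. Implicit constants in this proof depend only on $p$. Let $Y$ be the polynomial with $Y(\sin^2\theta)=\sin N\theta/\sin\theta$. It has degree $(N-1)/2$, and all its zeros lie in $(0,1)$. The polynomial
$$
V(z):=\int_z^1Y(\zeta)^{2p}\,d\zeta
$$
has real critical values, and it maps $(-\infty,1]$ onto $[0,+\infty)$ as a decreasing homeomorphism.

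\smallskip\noindent\emph{Step 1. Inserting a sheet.}
Let $X_1$ be a sphere cut along $[-\infty,1]$, and let $X_2$ be a sphere cut along $[0,+\infty]$. Glue each point $x$ of the upper edge of the first cut to the point $V(x)$ of the upper edge of the second, and likewise for the lower edges. We obtain a topological sphere $X$. Define $W:=V$ on $X_1$ and $W:=\mathrm{id}$ on $X_2$. Since $V$ is decreasing, $W:X\to\CR$ is a branched covering. It has degree $d:=\deg V+1=p(N-1)+2$, a single pole, and real finite critical values.

Give $X$ the complex structure that makes $W$ holomorphic. Conjugation on $X_1$ and $X_2$ defines an antiholomorphic involution of $X$, whose fixed set is the circle formed by $[-\infty,0]\subseteq X_2$ and $[1,+\infty]\subseteq X_1$. So we can identify $X$ with $\CR$ in such a way that these two arcs become $[-\infty,0]$ and $[0,+\infty]$, respectively. Then $W$ is a real polynomial with real critical values, and $W<0<W'$ on $(-\infty,0)$. The closed upper half-planes $X_1^+$ and $X_2^+$ of the two sheets together form a half-plane $X^+$ bounded by the real line.

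\smallskip\noindent\emph{Step 2. A test function on $X^+$.}
On $X_1^+$ we use the conformal coordinate $\omega=s+it$ given by $z=\sin^2(\omega/N)$, where $0\le s\le N\pi/2$ and $t\ge0$. Let $\sigma(s):=c\int_0^s\sin^{2p}r\,dr$, with $c$ chosen so that $\sigma$ fixes all multiples of $\pi/2$. Then $|\sigma(s)-s|\le\pi/2$. Put
$$
\Theta(\omega):=\omega+\max\{0,1-t\}\,(\sigma(s)-s),\qquad
\tau:=\log\min\bigl\{N,\max\{4\pi,|\Theta|\}\bigr\}.
$$
For $t\ge1$ we have $\Theta=\omega$, and for $t\le1$ we have $|\nabla\tau|=O(1/(1+s))$. Hence the energy of $\tau$ on $X_1^+$ is at most $\frac\pi2\log N+O(1)$.

Extend $\tau$ continuously to $X_2^+$ so that it is constant on the half-circles centred at the origin. Its energy on $X_2^+$ is then $\pi\int(d\tau/d\log V)^2\,|d\log V|$, where the integral is taken along the seam. The seam consists of the sides $t=0$ and $s=0$, which we treat in turn.

On the side $t=0$, the function $V$ equals
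$$
v(s):=\int_s^{N\pi/2}q(r)\sin^{2p}r\,dr,\qquad\text{where }q(r):=\frac2N\cos\frac rN\Bigl(\sin\frac rN\Bigr)^{1-2p}.
$$
Only the range $4\pi\le\sigma(s)\le N$ contributes. There $\tan(s/N)\le2s/N$, so
$$
\int_s^{N\pi/2}q(r)\,dr\le\frac{(\sin(s/N))^{2-2p}}{p-1}=\frac{N\tan(s/N)}{2(p-1)}\,q(s)\le\frac{s\,q(s)}{p-1}.
$$
As $q$ decreases to $q(N\pi/2)=0$, integration by parts gives $\int_s^{N\pi/2}(\sigma'-1)q\,dr\le\pi q(s)$. Adding these two estimates, and using $c|v'|=\sigma'q$, we get
$$
\frac{v}{|v'|}\le\frac1{\sigma'}\Bigl(\frac{\sigma}{p-1}+2\pi\Bigr).
$$
So the contribution of this side is
$$
\pi\int\Bigl(\frac{\sigma'}{\sigma}\Bigr)^2\frac v{|v'|}\,ds\le\pi\int_{4\pi}^N\Bigl(\frac{\sigma}{p-1}+2\pi\Bigr)\frac{d\sigma}{\sigma^2}\le\frac{\pi\log N}{p-1}+O(1).
$$

On the side $s=0$, the function $V$ equals $u(t):=V(-\sinh^2(t/N))$. For $0<t\le N$,
$$
u'(t)=\frac2N\cosh\frac tN\Bigl(\sinh\frac tN\Bigr)^{1-2p}\sinh^{2p}t\asymp N^{2p-2}\,t^{1-2p}\sinh^{2p}t.
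$$
Also $u(0)=v(0)=O(N^{2p-2})$, because $r^{1-2p}\sin^{2p}r$ is integrable on $(0,+\infty)$. It follows that $u(t)=O(u'(t))$ for $4\pi\le t\le N$, and that
\begin{equation}\label{eq:gap}
u(4\pi)-u(0)\ge\delta\,u(4\pi)\quad\text{for some }\delta=\delta(p)>0.
\end{equation}
So this side contributes $\pi\int_{4\pi}^Nt^{-2}(u/u')\,dt=O(1)$.

Altogether, $\tau$ is continuous on $X^+$, locally Lipschitz away from finitely many points, and has energy at most $\frac{\pi(p+1)}{2(p-1)}\log N+O(1)$.

\smallskip\noindent\emph{Step 3. The derivative.}
We have $\tau=\log N$ on $[1,+\infty)\subseteq X_1$, and $\tau=\log4\pi$ on $[-u(4\pi),-u(0)]\subseteq X_2$. In the coordinate of Step~1, these sets are $[0,+\infty)$ and an interval $[-\alpha_1,-\alpha_0]$ with $0<\alpha_0<\alpha_1$. Their extremal distance in $X^+$ is at least $(\log N-\log4\pi)^2$ divided by the energy of $\tau$. On the other hand, by the standard estimate for the Teichm\"uller ring \cite[Chapter~4]{Ahl}, it is at most $\frac1\pi\log(16(\kappa+1))$, where $\kappa:=\alpha_0/(\alpha_1-\alpha_0)$. Hence
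$$
\log\kappa\ge\frac{2(p-1)}{p+1}\log N-O(1).
$$
By \eqref{eq:gap} and the mean value theorem, some $a\in(-\alpha_1,-\alpha_0)$ satisfies $|a|W'(a)\ge\delta\kappa|W(a)|$. The real polynomial
$$
Q(z):=\frac{W(a(1-z/2))-W(a)}{W(a/2)-W(a)}
$$
has real critical values, fixes $0$ and $1$, and satisfies $Q'>0$ on $[0,1]$ and $Q'(0)\ge\delta\kappa/2$. Its degree is $d\le pN$. Taking first $p$ and then $N$ large makes $\log Q'(0)/\log d$ as close to $2$ as we wish.
\end{proof}

We shall use high iterates of blocks, which approximate their Poincar\'e functions.

\begin{lem}\label{lem:block}
Let $Q$ be a block and put $L_m(z):=Q^m(z/\lambda^m)$. There is $C=C(Q)\ge\lambda$ such that, for all $m\ge0$,
\begin{enumerate}
\item[(a)] $|L_m(z)-z|\le C|z|^2$ for $|z|\le1$;
\item[(b)] $\log|L_m(z)|\le C\max\{1,|z|\}^\varrho$ for $z\in\C$;
\item[(c)] $|L_m(z)|\ge1$ for $|z|\ge C\lambda^m$;
\item[(d)] $Q$ has an inverse branch $\phi:\U\to\U$ with $\im(-1/\phi(w))\ge\lambda\im(-1/w)$ for all $w\in\U$, and $|\phi(w)-1|\le C|w-1|$ if $|w-1|\le1/C$.
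\end{enumerate}
\end{lem}
\begin{proof}
Since $0$ is a repelling fixed point of $Q$, the polynomials $L_m$ converge locally uniformly to the Poincar\'e function of $Q$ at $0$; see \cite[Section~8]{Mil}. This gives~(a).

For (b), choose $C'>0$ with $\log^+|Q(z)|+C'\le d(\log^+|z|+C')$, and let $j\ge0$ be minimal with $|z|\le\lambda^j$. If $j\le m$, then $L_m(z)=Q^j(L_{m-j}(z/\lambda^j))$, so $\log^+|L_m(z)|=O(d^j)$ by (a). If $j>m$, then $\log^+|L_m(z)|\le d^m(C'+(j-m)\log\lambda)=O(d^j)$. In both cases, $d^j\le d\max\{1,|z|\}^\varrho$.

Part (c) holds as soon as $|Q(z)|\ge|z|$ for $|z|\ge C$.

For (d), the inverse of $Q|_{[0,1]}$ is holomorphic near $[0,1]$. It continues to $\U$, which contains no critical value, and it takes no real value there. As its derivative on $[0,1]$ is positive, it maps $\U$ into $\U$. The first inequality is Julia's lemma at the boundary fixed point $0$, and the second holds because $\phi$ is holomorphic at the fixed point $1$.
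\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We first construct a real entire function $g$ as an infinite composition of rescaled iterates of blocks; see \cite{Koj} for a general study of the convergence of infinite compositions.

By Proposition~\ref{prop:blocks}, there are blocks $Q_k$, $k\ge1$, with exponents $\varrho_k\to1/2$. Let $\lambda_k$, $C_k$ and $\phi_k$ be the associated data from Lemma~\ref{lem:block}. By repeating terms of the sequence, we may assume that $C_k\le C_1+k$. Start with $P_0:=\mathrm{id}$ and $\ell_1:=\exp(10(C_1+1))$, and define recursively, for $k\ge1$,
\begin{gather*}
y_k:=P_{k-1}(\ell_k),\qquad m_k:=\bigl\lceil|y_k|^{1/2}\bigr\rceil,\qquad\ell_{k+1}:=\ell_k^2\lambda_k^{m_k},\\
B_k(z):=\ell_k\,Q_k^{m_k}\Bigl(\frac{z}{\ell_k\lambda_k^{m_k}}\Bigr),\qquad P_k:=P_{k-1}\circ B_k.
\end{gather*}
Each $P_k$ is a real polynomial with real critical values, $P_k(0)=0$ and $P_k'(0)=1$. Put
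$$
D_k:=\deg P_k,\qquad x_k:=\log\ell_k,\qquad r_k:=\ell_k/x_k.
$$
Since $x_{k+1}\ge2x_k$, we have $x_k\ge10C_k$ and $r_{k+1}\ge2r_k$.

\begin{lem}\label{lem:g}
The limits $g_k:=\lim_{n\to\infty}B_k\circ\dots\circ B_n$ exist locally uniformly and are non-constant real entire functions. With $g:=g_1=P_{k-1}\circ g_k$, the following hold.
\begin{enumerate}
\item[(a)] $|g_k(z)|\le2|z|$ for $|z|\le r_k$.
\item[(b)] All zeros of $P_{k-1}$ have modulus at most $\ell_k/10$.
\item[(c)] As $k\to\infty$, we have $\log D_{k-1}\sim\log\log|y_k|\sim x_k/2$ and $\log x_{k+1}\sim\frac12\log|y_k|$.
\item[(d)] $\rho(g)\le1/2$.
\item[(e)] $g$ maps each component of $g^{-1}(\C\setminus\R)$ conformally onto a half-plane.
\end{enumerate}
\end{lem}
\begin{proof}
For $j\ge k$ and $|z|\le2r_k$, Lemma~\ref{lem:block}(a) gives
$$
|B_j(z)-z|\le\frac{|z|^2}{10r_j}\le\frac{2^{k-j}}5|z|.
$$
As $\prod_{i\ge0}(1+2^{-i}/5)<2$, the maps $G_{k,n}:=B_k\circ\dots\circ B_n$ satisfy $|G_{k,n}(z)|\le2|z|$ for $|z|\le r_k$. Writing $G_{k,n}=G_{k,j-1}\circ G_{j,n}$, we see that for fixed $k$ they are uniformly bounded on each disc $D(0,r_j)$. By Cauchy's estimate, $G_{k,n+1}-G_{k,n}=G_{k,n}\circ B_{n+1}-G_{k,n}=O(1/r_{n+1})$ on compact sets. This proves the convergence and (a), and $g_k'(0)=1$.

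Part (b) follows by induction: if $P_k(z)=0$, then $|B_k(z)|<\ell_k$, so $|z|<C_k\ell_k\lambda_k^{m_k}\le\ell_{k+1}/10$ by Lemma~\ref{lem:block}(c).

Since $M(1,P_{k-1})\le2$, we have $M(r,P_{k-1})\le2r^{D_{k-1}}$ for $r\ge1$. Together with (b) and the factorisation $P_{k-1}(z)=z\prod(1-z/z_j)$, this gives
$$
9^{D_{k-1}-1}\ell_k\le|y_k|\le2\ell_k^{D_{k-1}}.
$$
In particular, $2\le\lambda_k\le x_k\le\log|y_k|$. Since $x_{k+1}=2x_k+m_k\log\lambda_k$, we deduce that $x_k=o(x_{k+1})$ and $\log x_{k+1}\sim\frac12\log|y_k|$. Next, $\log D_k=\sum_{j\le k}\varrho_jm_j\log\lambda_j$, and the terms with $j<k$ add up to at most $x_k$. So $\log D_k\sim x_{k+1}/2$. As $D_{k-1}\le\log|y_k|\le2D_{k-1}x_k$, this proves (c).

If $r_k\le r\le r_{k+1}$, then $M(r,g)\le M(2r,P_{k-1}\circ B_k)$ by (a). By Lemma~\ref{lem:block}(b),
$$
\log M(r,g)\le\log2+2D_{k-1}x_k(2r/r_k)^{\varrho_k}.
$$
Since $D_{k-1}x_k=r_k^{1/2+o(1)}$ and $\varrho_k\to1/2$, this proves (d).

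Finally, let $w_0=g(z_0)\in\U$. By Hurwitz's theorem, there are $z_n\to z_0$ with $P_n(z_n)=w_0$. The inverse branches of $P_n$ that send $w_0$ to $z_n$ are defined on $\U$ and omit the real line, so they form a normal family. Any limit function is an inverse branch of $g$ on $\U$ that sends $w_0$ to $z_0$. The lower half-plane is symmetric, so (e) follows.
\end{proof}

The next lemma describes the gulfs. A certain preimage of the vertical line over $y_k$ starts very far from the origin, and then comes much closer before it tends to infinity.

\begin{lem}\label{lem:gulf}
There is $\eta\in(0,1)$ with the following property. For all large $k$, there is a holomorphic map $\chi_k:\C\setminus\R\to\C\setminus\R$ with $g\circ\chi_k=\mathrm{id}$ such that, for $|\re w-y_k|\le5$,
\begin{enumerate}
\item[(a)] $\log|\chi_k(w)|\le\frac74x_k$ if $|\im w|=\eta|y_k|$;
\item[(b)] $\log|\chi_k(w)|\ge e^{x_k/3}$ if $|\im w|=2x_{k+1}$.
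\end{enumerate}
\end{lem}
\begin{proof}
We invert $g_k$ and $P_{k-1}$ separately. The map $\beta_j(w):=\ell_j\lambda_j^{m_j}\phi_j^{m_j}(w/\ell_j)$ is an inverse branch of $B_j$ on $\U$, and $\im(-1/\beta_j(w))\ge\im(-1/w)$ by Lemma~\ref{lem:block}(d). Hence $|\beta_n\circ\dots\circ\beta_k(w)|\le|w|^2/\im w$. Let $\psi_k$ be a limit of a subsequence of these compositions as $n\to\infty$. Extend $\phi_k$, $\beta_k$ and $\psi_k$ to the lower half-plane by symmetry. On $\C\setminus\R$ we then have
\begin{equation}\label{eq:psi}
g_k\circ\psi_k=\mathrm{id},\qquad g_{k+1}\circ\psi_k=\beta_k,\qquad|\psi_k(w)|\le\frac{|w|^2}{|\im w|}.
\end{equation}

Write $D:=D_{k-1}$, and let $z_1,\dots,z_D$ be the zeros of $P_{k-1}$. The numbers $\alpha_j:=\ell_k/(\ell_k-z_j)$ satisfy $|\alpha_j-1|\le1/9$ by Lemma~\ref{lem:g}(b). So the function
$$
H(s):=\frac{P_{k-1}(\ell_k(1+s/D))}{y_k}-1=\prod_{j=1}^D\Bigl(1+\frac{\alpha_js}D\Bigr)-1
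$$
satisfies $H(0)=0$, $|H'(0)-1|\le1/9$ and $|H|\le e^2$ on the unit disc. Hence there is an absolute constant $\eta\in(0,1/4)$ such that $H$ has an inverse branch $s(v)$ on $\{|v|\le2\eta\}$ with $|s(v)-v|\le|v|/4$. Then
$$
\pi_k(w):=\ell_k\bigl(1+s(v)/D\bigr),\qquad\text{where }v:=(w-y_k)/y_k,
$$
is an inverse branch of $P_{k-1}$ near $y_k$. It continues to both half-planes and takes non-real values there. Put $\chi_k:=\psi_k\circ\pi_k$. Then $g\circ\chi_k=\mathrm{id}$, and $\chi_k$ takes no real value because $g$ is real.

In case (a) we have $|\im v|=\eta$ and $|v|\le2\eta$, so $|\im s(v)|\ge\eta/2$ and $|\pi_k(w)|\le2\ell_k$. By \eqref{eq:psi}, $|\chi_k(w)|\le8\ell_kD/\eta$, and (a) follows from Lemma~\ref{lem:g}(c).

In case (b) we have $|v|=|y_k|^{-1/2+o(1)}$, so $u:=\pi_k(w)/\ell_k$ satisfies $|u-1|\le|y_k|^{-1/3}$. Put $J:=\lfloor\log|y_k|/(4\log C_k)\rfloor$. For large $k$, we have $J\le m_k$, $\lambda_k^J\le C_k^J\le|y_k|^{1/4}\le r_{k+1}$ and $|y_k|^{-1/12}\le1/C_k$. Applying Lemma~\ref{lem:block}(d) $J$ times, we get
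\begin{equation}\label{eq:near1}
|\phi_k^J(u)-1|\le|y_k|^{-1/12}\le1/2.
\end{equation}
On the other hand, let $z:=\chi_k(w)$. By \eqref{eq:psi}, $g_{k+1}(z)=\ell_k\lambda_k^{m_k}\phi_k^{m_k}(u)$. In the notation of Lemma~\ref{lem:block} for $Q_k$, this gives
$$
\phi_k^J(u)=L_{m_k-J}\Bigl(\frac{g_{k+1}(z)}{\ell_k\lambda_k^J}\Bigr).
$$
If $|z|\le\lambda_k^J$, then Lemmas~\ref{lem:g}(a) and~\ref{lem:block}(a) show that the right-hand side has modulus at most $4/\ell_k$, contrary to \eqref{eq:near1}. So $\log|z|\ge J\log2$, and this exceeds $e^{x_k/3}$ for large $k$ by Lemma~\ref{lem:g}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Define
$$
f(z):=\exp\Bigl(ig\Bigl(\frac{z-1/z}{8i}\Bigr)\Bigr),\qquad F(\zeta):=g\bigl(\tfrac14\sin\zeta\bigr),
$$
so that $f(e^{i\zeta})=e^{iF(\zeta)}$. Then $f$ is a transcendental self-map of $\C^*$ that maps the unit circle into itself, and $\rho_2(f)\le1/2$. The critical values of $(z-1/z)/(8i)$ are real, so by Lemma~\ref{lem:g}(e) the singular values of $f$ lie on the unit circle. Thus $f\in\B^*$. It suffices to find the required escaping point, since Theorem~\ref{thm:main} then forces $\rho_2(f)=1/2$.

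We call $|\im\zeta|$ the \emph{height} of $\zeta$, and use that $\sinh|\im\zeta|\le|\sin\zeta|\le\cosh|\im\zeta|$. By Lemma~\ref{lem:g}(a), $F$ maps the strip $\{|\im\zeta|\le1\}$ into itself. So $\zeta$ has height greater than $1$ whenever $e^{i\zeta}\in I(f)$.

Fix a large $k_0$, put $b_{k_0}:=3x_{k_0}$ and, for $k>k_0$, define
$$
a_k:=2x_k,\qquad c_k:=\eta|y_{k-1}|,\qquad b_k:=\exp\exp b_{k-1}.
$$
We claim that
\begin{equation}\label{eq:levels}
a_k<c_k<b_k\le e^{x_k/3}\quad\text{for }k>k_0.
\end{equation}
Indeed, suppose that $x_k\le b_k\le e^{x_k/3}$, as is the case for $k=k_0$. By Lemma~\ref{lem:g}(c), we have $2x_{k+1}<\eta|y_k|<\exp\exp x_k\le b_{k+1}$ and $\log\log b_{k+1}\le e^{x_k/3}\le\log(x_{k+1}/3)$. So \eqref{eq:levels} follows by induction.

For $k>k_0$, choose $p_k\in2\pi\Z$ with $|p_k-y_{k-1}|\le\pi$, and put
$$
\Pi_k:=\{\zeta\in\C\setminus\R:|\re\zeta-p_k|\le\pi/2\},\qquad\Psi_k(w):=p_k+\arcsin(4\chi_k(w)).
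$$
Then $\Psi_k:\C\setminus\R\to\Pi_k$ is an inverse branch of $F$. For $w\in\Pi_{k+1}$, we have the folding property
\begin{equation}\label{eq:fold}
\begin{aligned}
|\im w|=c_{k+1}\quad&\Longrightarrow\quad|\im\Psi_k(w)|<a_k,\\
|\im w|\in\{a_{k+1},b_{k+1}\}\quad&\Longrightarrow\quad|\im\Psi_k(w)|>b_k.
\end{aligned}
\end{equation}
For the heights $c_{k+1}$ and $a_{k+1}$, this follows from Lemma~\ref{lem:gulf} and \eqref{eq:levels}. For the height $b_{k+1}$, note that $\log M(r,g)<r$ for large $r$, so $|\chi_k(w)|>\log b_{k+1}=e^{b_k}$.

By \eqref{eq:fold}, if a path in $\Pi_{k+1}$ joins the heights $a_{k+1}$ and $c_{k+1}$, then its image under $\Psi_k$ has a subpath that joins the heights $a_k$ and $c_k$ and stays between them. Start with a vertical segment in $\Pi_n$, pull it back in this way, and let $n\to\infty$. By compactness, we obtain points $\zeta_k\in\Pi_k$, $k>k_0$, with
$$
\zeta_k=\Psi_k(\zeta_{k+1})\quad\text{and}\quad a_k\le|\im\zeta_k|\le c_k.
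$$
Put $k_1:=k_0+1$. Then $z_0:=\exp(i\zeta_{k_1})\in I(f)$.

Suppose that a curve in $I(f)$ joins $z_0$ to zero or infinity. Lift it to a curve $\gamma_{k_1}:[0,+\infty)\to\C$ that starts at $\zeta_{k_1}$ and whose height tends to infinity, and put $\gamma_{k+1}:=F\circ\gamma_k$. All these curves have height greater than $1$. Since $F$ is locally injective at points with non-real image, uniqueness of lifts gives $\gamma_k=\Psi_k\circ\gamma_{k+1}$. In particular, $\gamma_k$ lies in $\Pi_k$. If $\gamma_{k+1}$ were bounded, it would lie in a compact subset of $\C\setminus\R$, and $\gamma_k$ would be bounded too. So every $\gamma_k$ has unbounded height.

Call a compact interval of parameters a \emph{$k$-crossing} if $\gamma_k$ has height at most $a_k$ at one endpoint and at least $b_k$ at the other. A $(k+1)$-crossing contains three parameters, in monotone order, at which $\gamma_{k+1}$ has heights $a_{k+1}$, $c_{k+1}$ and $b_{k+1}$. By \eqref{eq:fold}, it therefore contains two $k$-crossings with disjoint interiors. Also, for every $n\ge k_1$, the curve $\gamma_{n+1}$ attains the heights $c_{n+1}$ and $b_{n+1}$, so an $n$-crossing exists. Thus there are $2^{n-k_1}$ intervals with disjoint interiors that are $k_1$-crossings, for every $n\ge k_1$. This is impossible, because the height of $\gamma_{k_1}$ exceeds $b_{k_1}$ outside a compact interval, on which $\gamma_{k_1}$ is uniformly continuous.
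\end{proof}

\section{Functions outside the class $\B^*$}\label{sec:unbounded}

To control the growth in Theorem~\ref{thm:unbounded}, we use the Bernstein--Walsh form of Runge's theorem.

\begin{lem}\label{lem:BW}
Let $E\subseteq\C$ be a compact set with connected complement, and let $U\supseteq E$ be open. There is $A>0$ such that, if $t\ge1$ and $\phi$ is holomorphic on $U$ with $|\phi|\le e^t$, then some polynomial $p$ of degree at most $At$ satisfies $|p-\phi|\le e^{-t}$ on $E$.
\end{lem}
\begin{proof}
Take a cycle $\Gamma$ in $U\setminus E$ that winds once around each point of $E$ and is null-homologous in $U$. By Hilbert's lemniscate theorem \cite[Section~5.5]{Ran}, there is a polynomial $q$ with $|q|\le1/2$ on $E$ and $|q|\ge1$ on $\Gamma$. The polynomial
$$
p(w):=\frac1{2\pi i}\int_\Gamma\phi(\xi)\,\frac{q(\xi)^m-q(w)^m}{(\xi-w)\,q(\xi)^m}\,d\xi
$$
has degree less than $m\deg q$, and $|p-\phi|=O(2^{-m}e^t)$ on $E$. Take $m$ of the order of $t$.
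\end{proof}

The constant $A$ deteriorates as the components of $E$ approach each other. We compensate by keeping the same configuration for many steps before passing to the next one.

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
For $j\ge1$, put $r_j:=1+2^{-j}$ and
$$
K_j:=\overline{D(4,r_{j+1}+2^{-j-2})},\qquad\Lambda_j:=\{w:|w-4|=r_j,\ (-1)^j\re(w-4)\le1\}.
$$
So $\Lambda_j$ is a circular arc around $K_j$, with a gap alternately on the left and on the right. The set $E_j:=\overline{D(0,1)}\cup K_j\cup\Lambda_j$ has connected complement. Let $U_j$ be a union of disjoint neighbourhoods of its three components, the first in $D(0,2)$ and the others in $D(4,2)$, and let $A_j$ be the constant of Lemma~\ref{lem:BW}. Choose integers $k_1<k_2<\cdots$ with $k_j\ge\max\{j+10,A_j\}$. Write $j(k):=j$ for $k_j\le k<k_{j+1}$, and $R_k:=\exp(2^k)$.

We construct polynomials $g_k$, $k\ge k_1$. Let $g_{k_1}$ satisfy $|g_{k_1}(z)+1/z|\le1/20$ on $\Delta:=\overline{D(1,1/2)}$. Given $g_k$, define $\phi_k$ on $U_{j(k)}$ by
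$$
\phi_k(w):=\begin{cases}
0&\text{near }\overline{D(0,1)},\\
\log(R_{k+1}w)-g_k(R_kw)-1/(R_kw)&\text{near }K_{j(k)},\\
-g_k(R_kw)-1/(R_kw)&\text{near }\Lambda_{j(k)}.
\end{cases}
$$
Let $p_k$ be a polynomial of least degree with $|p_k-\phi_k|\le4^{-k}$ on $E_{j(k)}$, and put $g_{k+1}(z):=g_k(z)+p_k(z/R_k)$. Then $|g_{k+1}-g_k|\le4^{-k}$ for $|z|\le R_k$. So $(g_k)$ converges to an entire function $g$, and $|g-g_k|\le\frac43\cdot4^{-k}$ for $|z|\le R_k$.

Let $d_k:=\max\{1,\deg g_k\}$. The numbers $M(1,g_k)$ are bounded, so $M(r,g_k)=O(r^{d_k})$ for $r\ge1$, uniformly in $k$. Hence $|\phi_k|\le\exp(C2^kd_k)$ with $C\ge2$ independent of $k$. As $A_{j(k)}\le k$, Lemma~\ref{lem:BW} gives $d_{k+1}\le Ck2^kd_k$, and so $\log d_k=O(k^2)$. For $R_{k-1}\le r\le R_k$ we obtain $\log M(r,g)\le\exp(O(k^2))$, while $\log r\ge2^{k-1}$. Thus $g$ has order zero.

Put $f(z):=\exp(g(z)+1/z)$. On $\Delta$ and on each arc $R_k\Lambda_{j(k)}$ we have $|g(z)+1/z|\le1/10$. So $f$ maps these sets into $\Delta$, and they do not meet $I(f)$. For $w\in K_{j(k)}$, we have $f(R_kw)=R_{k+1}we^\delta$ with $|\delta|\le\frac43\cdot4^{-k}$. In terms of $u_k:=f^{k-k_1}/R_k$, this gives
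\begin{equation}\label{eq:drift}
u_k(z)\in K_{j(k)}\quad\Longrightarrow\quad|u_{k+1}(z)-u_k(z)|\le2^{-k}.
\end{equation}
In particular, $z_0:=4R_{k_1}$ satisfies $|u_k(z_0)-4|<1$ for all $k\ge k_1$. So $f^n(z_0)\to\infty$, which also shows that $g$ is not constant.

Suppose that a path $\gamma:[0,1]\to I(f)$ starts at $z_0$ and leaves the disc $D(z_0,r_1R_{k_1})$. Put $\gamma_j:=u_{k_j}\circ\gamma$, and let $s_j$ be the first parameter at which $|\gamma_j-4|=r_j$. Then $s_1$ exists. If $s_j$ exists, let $s'<s_j$ be the first parameter at which $|\gamma_j-4|=r_{j+1}+2^{-j-3}$. Since $\sum_{k\ge k_j}2^{-k}\le2^{-j-9}$, repeated use of \eqref{eq:drift} gives $|\gamma_{j+1}-\gamma_j|\le2^{-j-9}$ on $[0,s']$. Hence $s_{j+1}$ exists and $s_{j+1}<s'<s_j$.

It follows that $(s_j)$ converges and that $|\gamma_j(s_j)-\gamma_1(s_j)|\le2^{-9}$. As $\gamma(s_j)$ escapes, $\gamma_j(s_j)\notin\Lambda_j$. Therefore $(-1)^j\re(\gamma_1(s_j)-4)>1/2$ for all $j$, which contradicts the continuity of $\gamma_1$. So the path-component of $I(f)$ that contains $z_0$ lies in $D(z_0,r_1R_{k_1})$, and this disc is relatively compact in $\C^*$.
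\end{proof}

\end{document}
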